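# From local to global level dynamics: a movable disk of arbitrary size in a chaotic billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** The motion of single eigenvalues of a chaotic, time-reversal invariant billiard is calculated as a function of the position of a circular scatterer of arbitrary size and strength. In the random matrix scattering model the mean squared level shift follows the function of Simons and Altshuler, up to an explicitly bounded error, once the displacement is replaced by the distance between two scattering matrices. The local law of Barth, Kuhl and Stöckmann and the global law are two limits of this relation. For large hard disks it yields a third law, in closed form. For every disk size the velocity autocorrelation oscillates asymptotically with a period of half a wavelength.

**Keywords:** velocity correlations, chaotic billiards, random matrices

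## 1 Introduction

The response of a spectrum to an external parameter has been studied intensively ever since it was related to the conductance [1]. For unfolded levels $\epsilon_n(x)$ the basic quantities are the mean squared shift and the velocity autocorrelation,

$$W(x)=\left\langle[\epsilon_n(x)-\epsilon_n(0)]^2\right\rangle,\qquad C(x)=\left\langle\epsilon_n'(x)\,\epsilon_n'(0)\right\rangle=\tfrac12W''(x).\tag{1}$$

For a global perturbation the velocities are Gaussian, and $W$ is a universal function of $y=x\sqrt{C(0)}$ [2, 3]. We write this function as $M(\pi^2y^2/4)$.

Barth, Kuhl and Stöckmann [4] moved a disk of diameter $D$ through a microwave billiard and found different laws. With wavenumber $k$, displacement $X$ and $x=kX$, first-order perturbation theory for $\delta=kD\to0$ gave them

$$P(v)\propto K_0\!\left(|v|/\sqrt{C(0)}\right),\qquad C(x)/C(0)=-\left[J_0^2(x)\right]''.\tag{2}$$

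With increasing $\delta$ the measured oscillations kept their period but were damped. This lies outside their theory. In fact even their smallest disk is a strong scatterer: at $\delta=0.5$ the s-wave phase shift has $\sin^2\eta_0\approx1/2$.

Much has since been learned about local perturbations. Joint level distributions are known for rank one [5], and for any rank in the unitary class [6]. Marchetti, Smolyarenko and Simons [7] expressed the density correlator and the velocity distribution through scattering eigenphases, and evaluated the latter for a weak disk-shaped potential. The density correlator does not follow individual levels, so it does not determine (1). Smolyarenko and Simons [8] obtained exact single-level formulas for broken time-reversal symmetry. Fidelity decay has been studied for moving scatterers [9] and pistons [10]. We know of no published calculation of (1) for a disk of finite size and strength with time-reversal symmetry, which is the situation of the experiment.

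We derive three results for this case. Let $S$ and $S_x$ be the scattering matrices of the disk at its two positions, let $G=\frac18\operatorname{Tr}|S_x-S|^2$, and let $r\ge\max(1,G)$ be the effective rank defined in Eq. (7). First, for all sizes, strengths and displacements,

$$\left|W(x)-M(G)\right|\le\frac2r\left[M(G)-GM'(G)\right].\tag{3}$$

Second, for a hard disk and fixed $x>0$,

$$\lim_{\delta\to\infty}C(x)=\frac1{\pi^2}\frac{d^2}{dx^2}\ln\left(1-\frac{\sin2x}{2x}\right),\qquad\text{while}\quad C(0)\simeq\frac{2\delta}{3\pi^2}.\tag{4}$$

Third, for a hard disk of any fixed size,

$$C(x)=\frac{A\sin2x+o(1)}{x},\qquad x\to\infty,\tag{5}$$

where $A\ge0$, and $A>0$ whenever the backscattering amplitude is nonzero.

## 2 Model

We surround the disk by a circle and keep $N=2m_{\max}+1$ angular momentum channels. The centred disk has the scattering matrix $S=\operatorname{diag}(e^{2i\eta_m})$, with $\eta_{-m}=\eta_m$. We assume that $t_m=e^{2i\eta_m}-1$ decays faster than any power of $m$. The displaced disk is described by

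$$S_x=T_xST_x^{-1},\qquad T_x=e^{xK},\qquad K_{m+1,m}=-K_{m,m+1}=\tfrac12,\tag{6}$$

all other elements of $K$ being zero. For $N=\infty$ one has $(T_x)_{mn}=J_{m-n}(x)$. In a basis of real waves $T_x$ is orthogonal and $S_x$ is symmetric.

If $U$ is the reflection matrix of the rest of the billiard, the quantization condition is $\det(1-US_x)=0$ [11]. As usual, we draw $U$ from the circular orthogonal ensemble (COE) and represent the levels by the ordered eigenphases $2\pi\epsilon_n/N$ of $US_x$, with $\epsilon_{n+N}=\epsilon_n+N$. This is the only physical assumption. Everything below is derived within this model.

Brackets denote the average over $U$ and $n$. The level motion is stationary in $x$, since the COE is invariant under conjugation with $T_x$. The sum $\sum_{n=1}^N\epsilon_n$ is constant, since $\det S_x$ is. The limit $N\to\infty$ is taken first, along a subsequence that does not depend on the scatterer. We shall see that every sequence contains a suitable one, and Eqs. (3)–(5) hold for each such choice.

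Let $V=S^{-1}S_x$. Inversion at the midpoint of the displacement, $T_x\operatorname{diag}((-1)^m)$, interchanges $S$ and $S_x$. Hence $V$ is similar to $V^{-1}$. Since also $\det V=1$, the eigenvalues different from one form pairs $e^{\pm2i\varphi_a}$ with $0<\varphi_a\le\pi/2$. We put

$$u_a=\sin^2\varphi_a,\qquad G=\sum_au_a,\qquad r=G^2\Big/\sum_au_a^2.\tag{7}$$

The singular values of $S_x-S$ are $2\sin\varphi_a$, each taken twice, so this $G$ agrees with the one introduced above. For $N=\infty$ it is explicitly

$$G(x)=\frac12\sum_{l=-\infty}^\infty J_l^2(x)\,\Sigma_l,\qquad\Sigma_l=\sum_m\sin^2(\eta_{m+l}-\eta_m)\le l^2\Sigma_1.\tag{8}$$

## 3 Global level dynamics

A global perturbation is described by Dyson's Brownian motion [12, 13]. We need a spectral representation of its mean squared shift $M$, and the two limits

$$M(G)\simeq\frac{4G}{\pi^2}\quad(G\to0),\qquad M(G)=\frac2{\pi^2}\ln G+\text{const}+o(1)\quad(G\to\infty).\tag{9}$$

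The logarithm is not new [2, 13, 14]. We derive it here because the estimates involved are needed again later.

Let $\Phi_\kappa$ be the zonal polynomials, i.e. the spherical functions of $U(N)/O(N)$, labelled by integers $\kappa_1\ge\dots\ge\kappa_N$ and normalized by $\Phi_\kappa(1)=1$. Their use for level correlations goes back to [15]. We use the following standard facts [16]. They form a complete orthogonal system for the COE eigenvalue density $\rho$, and they are homogeneous of degree $|\kappa|=\sum\kappa_i$. For symmetric unitary $U_1,U_2$,

$$\int_{O(N)}\Phi_\kappa(U_1OU_2O^T)\,dO=\Phi_\kappa(U_1)\,\Phi_\kappa(U_2).\tag{10}$$

Finally, let $\nabla$ be the gradient in $(\epsilon_1,\dots,\epsilon_N)$ at fixed $\sum\epsilon_n$. Then $\Phi_\kappa$ is an eigenfunction of $\mathcal L=\frac2{\pi^2}\rho^{-1}\nabla\cdot\rho\nabla$ with eigenvalue $-\lambda_\kappa$, where

$$\lambda_\kappa=\frac4{N^2}\sum_{i<j}\left[(\kappa_i-\kappa_j)+\frac2N(\kappa_i-\kappa_j)^2\right].\tag{11}$$

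The operator $\mathcal L$ generates the Brownian motion. We denote by $M_N(G)$ the mean squared shift after time $G$.

A labelled level is not a symmetric function of the eigenvalues, but its Fourier modes can be made symmetric. Put $\zeta=N^{-1}\sum_{n=1}^N(\epsilon_n-n)$ and $\xi_n=\epsilon_n-n-\zeta$, and define

$$F_p=\frac1N\sum_{n=1}^N\xi_n\,e^{2\pi ip(n+\zeta)/N},\qquad p=1,\dots,N-1.\tag{12}$$

Relabelling the levels replaces $\xi_n$ by $\xi_{n+1}$ and $\zeta$ by $\zeta+1$, and so leaves $F_p$ unchanged. Thus $F_p$ is a symmetric Lipschitz function of the eigenvalues, homogeneous of degree $p$. Let $\hat F_\kappa$, with $|\kappa|=p$, be its coefficients in the orthonormalized $\Phi_\kappa$, and define the measure $\nu_N(\kappa)=\frac{\pi^2}2\lambda_\kappa|\hat F_\kappa|^2$. Each degree $p$ has mass $\langle|\nabla F_p|^2\rangle=1/N$.

By Parseval's identity, the mean squared distance between two spectra with equal $\zeta$ is $\sum_p|F_p-\tilde F_p|^2$. Therefore

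$$M_N(G)=\frac4{\pi^2}\int\frac{1-e^{-G\lambda}}{\lambda}\,d\nu_N.\tag{13}$$

Each degree has a spectral gap. With $n_j=\kappa_j-\kappa_{j+1}\ge0$ we have $\sum_{i<j}(\kappa_i-\kappa_j)=\sum_jj(N-j)n_j$ and $\sum_jjn_j\equiv p\pmod N$. The function $j(N-j)$ is subadditive on the integers modulo $N$. Hence

$$\lambda_\kappa\ge\lambda^{(p)}=\frac{4p(N-p)}{N^2},\qquad\text{and so}\qquad\nu_N(\lambda\le\Lambda)\le\Lambda.\tag{14}$$

Next we show that no mass escapes to large $\lambda$. Each level has the drift $2g/\pi^2$, where $g=\partial\ln\rho$ and $\partial$ is the derivative with respect to this level. Let $d$ be the smaller of 1 and the distance to the nearest level. Integration by parts and the Schwarz inequality give

$$\langle g^2d\rangle\le\langle d\,|\partial g|\rangle+\langle|g|\rangle,\qquad\langle|g|\rangle^2\le\langle g^2d\rangle\langle1/d\rangle.$$

Here $|\partial g|\le\frac{\pi^2}4\sum s^{-2}$, summed over the distances $s$ to the other levels. The COE pair correlation is $O(\min(1,s))$ uniformly in $N$ [17]. So $\langle d|\partial g|\rangle$ and $\langle1/d\rangle$ are bounded, and hence so is $\langle|g|\rangle$.

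The shift is therefore a Gaussian of variance $4G(1-1/N)/\pi^2$ plus a term of mean modulus $O(G)$. Truncating its square at $G^{2/3}$ gives $M_N(G)\ge4G\,[1-1/N-O(G^{1/3})]/\pi^2$. Comparison with (13) yields

$$\nu_N(\lambda>1/G)=O(G^{1/3}).\tag{15}$$

Along a subsequence the distribution of $\lambda$ thus converges to a probability measure $\nu$. Equations (13) and (14) persist in the limit, and the first part of (9) follows.

For the second part, let $M_N^0$ be the expression (13) with $\lambda_\kappa$ replaced by $\lambda^{(p)}$. By (14), $M_N^0-M_N$ is nonnegative and increasing in $G$. We bound it at $G=\infty$, where $M_N^0=\frac2{\pi^2}\sum_{j<N}1/j$ and $M_N=2\langle\xi_n^2\rangle$.

Consider the sawtooth function equal to $\epsilon-n$ for $\epsilon_n\le\epsilon<\epsilon_{n+1}$. Computing its variance once directly and once from its Fourier series gives Watson's identity [18],

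$$\frac1N\sum_n\xi_n^2+\frac1{12}=\frac1{2\pi^2}\sum_{j\ge1}\frac{|\operatorname{Tr}U^j|^2}{j^2}.\tag{16}$$

For $j\le N$ the COE form factor is [17]

$$\langle|\operatorname{Tr}U^j|^2\rangle=2j-j\sum_{m=1}^j\frac1{m+(N-1)/2}\ge2j-\frac{2j^2}N.$$

Hence $M_N^0-M_N\le2/\pi^2+1/6$. In the limit $N\to\infty$ the difference $M^0-M$ is bounded and monotone, and so converges as $G\to\infty$. Since

$$M^0(G)=\frac2{\pi^2}\int_0^1\frac{1-e^{-4Gs(1-s)}}s\,ds=\frac2{\pi^2}\ln G+\text{const}+o(1),$$

Eq. (9) follows.

## 4 Local level dynamics

We begin with the velocity distribution of the moving disk, which is

$$\langle e^{i\tau v}\rangle=\det\left(1-\frac{i\tau Q}\pi\right)^{-1/2},\qquad Q_{m,m+1}=Q_{m+1,m}=\sin(\eta_m-\eta_{m+1}),\tag{17}$$

all other elements of $Q$ being zero. To see this, note that $US_x$ is similar to $\tilde U\tilde V$. Here $\tilde U=S^{1/2}US^{1/2}$ is again a COE matrix, and $\tilde V=S^{-1/2}S_xS^{-1/2}=1+ixQ+O(x^2)$. Thus $v=N\psi^TQ\psi/2\pi$, with $\psi$ uniformly distributed on the real unit sphere, and $N\to\infty$ gives (17).

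Equation (17) is the general formula of [7], evaluated for a disk of any strength. It gives $C(0)=\Sigma_1/\pi^2$, which is proportional to the transport cross section, like the friction on a moving scatterer [19]. If only $\eta_0$ is nonzero, $Q$ has rank two and the $K_0$ law results.

For finite displacements we shall derive the exact representation

$$W(x)=\frac4{\pi^2}\int\frac{1-\Psi}{\lambda}\,d\nu,\qquad\Psi=\prod_af(u_a),\tag{18}$$

where $\nu$ is a probability measure on functions of the form

$$f(u)=e^{-\lambda_0u}\prod_i\frac{1-b_iu}{\sqrt{1+2a_iu}},\qquad\lambda=\lambda_0+\sum_i(a_i+b_i),\tag{19}$$

with $\lambda_0,a_i\ge0$ and $0\le b_i\le1$. The essential point is that $\nu$ does not depend on the scatterer, and that $\lambda$ has the same distribution as in the global case.

The ensemble of $\tilde U$ is orthogonally invariant, and $\tilde V$ has the spectrum of $V$. So (10) and Parseval's identity give

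$$W_N(x)=\frac4{\pi^2}\int\frac{1-\Phi_\kappa(V)}{\lambda_\kappa}\,d\nu_N.\tag{20}$$

Here $\Phi_\kappa(V)$ is real, because the spectrum of $V$ is closed under complex conjugation.

The limit is taken with Theorem 1.1 of Okounkov and Olshanski [20], which states the following. Regard the positive and negative parts of $\kappa$ as Young diagrams $\kappa^\pm$. Suppose that their row lengths, column lengths and sizes, divided by $N$, tend to $\alpha_i^\pm$, $\beta_i^\pm$ and $\gamma^\pm+\sum_i(\alpha_i^\pm+\beta_i^\pm)$. Then, for finitely many fixed $z_j$ on the unit circle, $\Phi_\kappa(z_1,z_2,\dots,1,\dots,1)\to\prod_j\phi(z_j)$, where

$$\phi(z)=\prod_\pm e^{\gamma^\pm(z^{\pm1}-1)}\prod_i\frac{1+\beta_i^\pm(z^{\pm1}-1)}{\sqrt{1-2\alpha_i^\pm(z^{\pm1}-1)}}.\tag{21}$$

A pair $e^{\pm2i\varphi}$ contributes $|\phi(e^{2i\varphi})|^2=f(\sin^2\varphi)$, with $\lambda_0=4(\gamma^++\gamma^-)$, $a=4\alpha(1+2\alpha)$ and $b=4\beta(1-\beta)$. Moreover, Eq. (11) can be rewritten as

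$$\lambda_\kappa=\frac4{N^2}\sum_\pm\left[N|\kappa^\pm|+2\sum(\text{rows})^2-\sum(\text{columns})^2\right]-\frac{8p^2}{N^3}.$$

This tends to the $\lambda$ of Eq. (19). The sums converge because the $i$-th row or column is at most $|\kappa^\pm|/i$.

Two estimates justify the limit under the integral. First, $\sum_{i<j}(\kappa_i-\kappa_j)\ge\frac N2\sum_i|\kappa_i-p/N|$, so that $\sum_i|\kappa_i|\le N(1+\lambda_\kappa/2)$. By (15), the joint distribution of the scaled rows, columns and sizes is therefore tight. Along a further subsequence it converges to a probability measure, again called $\nu$. By (14) this measure gives no weight to $\lambda=0$.

Second, write $\Phi_\kappa(e^{iH})=(w,R(e^{iH/2})w)$, where $R$ is the corresponding representation of $U(N)$ and $w$ is its $O(N)$-invariant unit vector. On traceless real symmetric $H$ the quadratic form $\|dR(iH/2)w\|^2$ is orthogonally invariant, and so is a multiple of $\operatorname{Tr}H^2$. Its sum over the $(N-1)(N+2)/2$ orthonormal directions is the Laplace eigenvalue $N^2\lambda_\kappa/8$. The form is therefore at most $\lambda_\kappa\operatorname{Tr}H^2/4$.

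Now take $H$ diagonal with entries $\pm2\varphi_a$, and use $2-2\Phi_\kappa=\|Rw-w\|^2$. It follows that $\sqrt{(1-\Phi_\kappa)/\lambda_\kappa}$ is a Lipschitz function of $(\varphi_a)\in\ell^2$, with constant one, which vanishes at the origin. The angles $\varphi_a$ converge in $\ell^2$ as $N\to\infty$, since $S_x-S$ converges in Hilbert–Schmidt norm. Hence the integrand of (20) is bounded, and it changes by a uniformly small amount if we keep only finitely many fixed angles. This proves (18).

We can now derive the bound (3). Each factor of $f$, with parameter $\lambda_i\in\{\lambda_0,a_i,b_i\}$, lies between $\max(0,1-\lambda_iu)$ and $(1+2\lambda_iu)^{-1/2}$. Multiplying these inequalities gives

$$\max(0,1-\lambda u)\le f(u)\le(1+2\lambda u)^{-1/2}.\tag{22}$$

Put $z=G\lambda$ and $E(z)=1-(1+z)e^{-z}$. From the lower bound and $\max(0,1-s)\ge e^{-s}\max(0,1-s^2)$ we get

$$\Psi-e^{-z}\ge-\frac{z^2e^{-z}}r\ge-\frac2rE(z).$$

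The upper bound can be written as $\Psi\le\langle e^{-zZ}\rangle$, where $Z=\sum_au_a\chi_a^2/G$ with independent standard Gaussians $\chi_a$. This $Z$ is nonnegative, with mean one and variance $2/r$. Taylor's formula about $Z=1$ has the remainder

$$(Z-1)^2z^2\int_0^1(1-s)\,e^{-z(1-s+sZ)}\,ds\le(Z-1)^2E(z).$$

Altogether,

$$|\Psi-e^{-G\lambda}|\le\frac2r\,E(G\lambda).\tag{23}$$

Integration against $4\,d\nu/\pi^2\lambda$ gives (3).

The bracket in (3) is at most $M(G)$, and it is $o(G)$ for $G\to0$. Hence $W/M(G)\to1$ whenever $G\to0$ or $r\to\infty$. No phase shift has to be small.

It remains to pass from $W$ to $C$. Suppose positive definite functions $C_j$ satisfy $C_j(0)\to\sigma^2$, and the corresponding $W_j$ converge to a function $W$ with $W(x)/x^2\to\sigma^2$ for $x\to0$. In terms of the power spectra $\mu_j$,

$$\frac{W_j(x)}{x^2}=\int\left[\frac{\sin(\omega x/2)}{\omega x/2}\right]^2d\mu_j(\omega).$$

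So no spectral weight escapes to infinity, and $C_j\to W''/2$ locally uniformly. By (3), (8) and (9) we have $W(x)/x^2\to\Sigma_1/\pi^2=\lim C_N(0)$. The argument thus applies to $N\to\infty$, and $C=W''/2$ is indeed the limiting autocorrelation.

## 5 Dependence on the size of the disk

For a hard disk $e^{2i\eta_m}=-H_m^{(2)}(\delta/2)/H_m^{(1)}(\delta/2)$. As $\delta\to0$ the s-wave dominates, and $G\simeq\sin^2\eta_0\,[1-J_0^2(x)]\to0$. Equation (3) gives $W/C(0)\to2(1-J_0^2)$, and the last argument of Section 4 recovers (2).

For $\delta\to\infty$ we use Debye's expansions [21]. At $m=(\delta/2)\cos\vartheta$ they give $\eta_{m+l}-\eta_m\to l\vartheta\pmod\pi$, uniformly for $|m|\le(1-\varepsilon)\delta/2$. For $|m|\ge(1+\varepsilon)\delta/2$ the $t_m$ are exponentially small in $|m|$. Only $O(\varepsilon\delta)$ terms lie in between. Hence

$$\frac{\Sigma_l}\delta\to\frac12\int_0^\pi\sin^2(l\vartheta)\sin\vartheta\,d\vartheta,\qquad\sum_m|t_m|=O(\delta).\tag{24}$$

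In particular $\Sigma_1\simeq2\delta/3$, which gives $C(0)$ in (4). The velocities become Gaussian, since $\|Q\|\le2$, but only slowly. Their excess kurtosis is $12\operatorname{Tr}Q^4/(\operatorname{Tr}Q^2)^2\simeq108/(5\delta)$.

We insert (24) into (8) and use $\sum_lJ_l^2(x)\cos2l\vartheta=J_0(2x\sin\vartheta)$. Uniformly for bounded $x$ this gives

$$\frac{G(x)}\delta\to\frac18\int_0^\pi[1-J_0(2x\sin\vartheta)]\sin\vartheta\,d\vartheta=\frac14\left(1-\frac{\sin2x}{2x}\right).\tag{25}$$

A similar oscillation occurs in the fidelity decay rate for a piston [10].

The effective rank is large for all displacements. We have $r\ge G/\max u_a$ and $u_a\le\min(1,x^2)$. For $x\le1$, Eq. (8) gives $G\ge J_1^2(x)\Sigma_1$. For $x\ge1$, two displacements of length $x$ can be combined into one of length 1, so $G(x)\ge G(1)/4$ by the triangle inequality. Thus $r\ge\text{const}\cdot\delta$, and

$$\sup_{x>0}\left|\frac{W(x)}{M(G(x))}-1\right|=O(1/\delta).\tag{26}$$

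At fixed $y=x\sqrt{C(0)}$ one has $G\to\pi^2y^2/4$, and (26) is the global law. At fixed $x>0$, on the other hand, (9) and (25) give

$$W(x)=\frac2{\pi^2}\ln\left[\delta\left(1-\frac{\sin2x}{2x}\right)\right]+\text{const}+o(1).\tag{27}$$

To obtain (4) we must differentiate (27) twice. Let $L$ bound the trace norms of the first three $x$-derivatives of $V$. We may take $L=8\sum|t_m|$. We claim that for $j=1,2,3$, with an absolute constant,

$$|\Psi^{(j)}|\le\text{const}\cdot\lambda L\,(1+\lambda L)^{j-1}\prod_a(1+2\lambda u_a)^{-1/2}.\tag{28}$$

For the proof we write $\Psi$ as the product of $e^{-\lambda_0G}$, where $G=\frac14\operatorname{Tr}(1-V)$, and of powers of

$$\Delta_s=\det[1+s(V-1)]=\prod_a[1-4s(1-s)u_a].\tag{29}$$

Each $a_i$ contributes $\Delta_s^{-1/2}$, with $4s(1-s)=-2a_i$ and $-a_i/2\le s\le0$. For such $s$ the inverse of $1+s(V-1)$ has norm at most one. The $j$-th derivative of the logarithm of all these factors, including $e^{-\lambda_0G}$, is therefore $O(\lambda L(1+\lambda L)^{j-1})$.

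Each $b_i$ contributes $\Delta_s$, with $4s(1-s)=b_i$ and $0\le s\le b_i/2$. Together these factors form $\det Y$, where $Y$ is the direct sum of the operators $1+s(V-1)$. The first three derivatives of $Y$ have trace norm at most $\lambda L$.

The $j$-th differential of the determinant, applied to trace-class operators, is bounded by their trace norms times the product of the singular values of $Y$ with the $j$ smallest omitted. For rank-one operators this is the determinant lemma, and the general case follows by linearity. The singular values of $Y$ are $(1-b_iu_a)^{1/2}\le e^{-b_iu_a/2}$, each taken twice. That product is thus at most $e^{j/2}e^{-G\sum b_i}$. Leibniz's rule and the estimate leading to (22) now give (28).

On compact subsets of $x>0$ we have $G\to\infty$ and $L=O(G)$. Bernoulli's inequality gives

$$\prod_a(1+2\lambda u_a)^{-1/2}\le(1+2\lambda)^{-G/2},\qquad(1+\lambda L)^2\le\text{const}\cdot(1+2\lambda)^{G/4}.$$

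By (14), the $\nu$-integral of a decreasing positive function is at most its Lebesgue integral. Hence

$$|W'''|\le\text{const}\cdot L\int_0^\infty(1+2\lambda)^{-G/4}\,d\lambda=O(1).$$

With the third derivative bounded uniformly in $\delta$, the convergence (27) extends to the second derivative. This proves (4).

For small $x$ the limit (4) behaves as $-2/(\pi^2x^2)$, which is the tail of the global law. For large $x$ it gives $C(x)/C(0)\simeq3\sin(2x)/(\delta x)$, whereas (2) gives $4\sin(2x)/(\pi x)$. At fixed displacement the normalized oscillations are thus damped like $1/\delta$.

We finally derive (5) at fixed $\delta$. The argument applies to any circular scatterer with infinitely many nonzero $t_m$. With $t=S-1$ and $B_x=t^{1/2}T_xt^{1/2}$, Sylvester's identity turns (29) into a two-scatterer determinant,

$$\Delta_s=\frac1{\det S}\det\begin{pmatrix}1+(1-s)t&sB_x\\(1-s)B_{-x}&1+st\end{pmatrix}.\tag{30}$$

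Stationary phase gives

$$J_l^2(x)=\frac{1+(-1)^l\sin2x}{\pi x}+O(x^{-2}),$$

with a constant that grows polynomially in $l$. Likewise $B_{\pm x}=O(x^{-1/2})$ in trace norm. Because $2J_l'=J_{l-1}-J_{l+1}$, these error estimates, and those below, also hold for the first two derivatives.

We expand (30) to second order in the off-diagonal blocks, the odd orders being zero. Put $w_m=t_m/(1+st_m)$, so that $t_m/(1+(1-s)t_m)=-\bar w_m$. The relative correction to $\Delta_s$ is then $s(1-s)\sum_{m,n}\bar w_mw_nJ_{m-n}^2(x)$.

Let $\lambda\le\varepsilon x$, with $\varepsilon$ small and fixed. Then each factor of $\Psi$, with parameter $\lambda_i\in\{\lambda_0,a_i,b_i\}$, has the form

$$h_i\left\{1+\frac{\lambda_i}{4\pi x}\left[\Big|\sum_mw_m\Big|^2+\Big|\sum_m(-1)^mw_m\Big|^2\sin2x\right]\right\}+O\!\left(\frac{\lambda_i(1+\lambda_i)}{x^2}\right),\tag{31}$$

where $0\le h_i\le1$. For the factor $e^{-\lambda_0G}$ this follows from (8), with $s=0$.

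The error in (31) is uniform in $s$. For $s<0$ both diagonal blocks have inverses of norm at most one. For $0\le s\le1/2$ the determinant is an entire function of the off-diagonal blocks, uniformly in $s$. In both cases $h_i|w_mw_n|\le|t_mt_n|$, and this product is defined by continuity if $1+st_m=0$.

Multiplying the factors (31) and differentiating twice, we find

$$-\frac{\Psi''}\lambda=\frac{q\sin2x}{\pi x}+O\!\left(\frac{1+\lambda}{x^2}\right),\qquad q=\Big(\prod_jh_j\Big)\sum_i\frac{\lambda_i}\lambda\Big|\sum_m(-1)^mw_m^{(i)}\Big|^2.\tag{32}$$

The coefficient $q$ is bounded and nonnegative. By dominated convergence, the error term integrates to $o(1/x)$ over $\lambda\le\varepsilon x$.

For $\lambda>\varepsilon x$ we use (28). Since $T_x\to0$ weakly, $S_x-S$ tends to $-t$ on every fixed finite set of channels. So at least four of the $u_a$ stay away from zero, and $|\Psi''|/\lambda=O(1/\lambda)$. This range contributes $O(\nu(\lambda>\varepsilon x)/x)=o(1/x)$.

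Equation (18) now gives (5), with

$$A=\frac2{\pi^3}\int q\,d\nu\ge0.\tag{33}$$

For $\lambda\to0$ the coefficient $q$ tends to $|\sum_m(-1)^mt_m|^2$, the squared backscattering amplitude. Every neighbourhood of $\lambda=0$ has positive measure, because $M$ is unbounded. Hence $A>0$ if this amplitude does not vanish.

## 6 Conclusion

The local and the global regime are limits of a single relation, $W\simeq M(G)$, in which $G$ is the squared distance between the scattering matrices. For a weak scatterer $M$ is linear, and the Bessel law (2) results. For a large disk moved by a small fraction of a wavelength $G$ is quadratic, and the law of Simons and Altshuler results. For a large disk moved over wavelengths $M$ is logarithmic, and one obtains the new law (4), which contains no free parameter.

Equations (4) and (5) account for the two features that were observed in [4] beyond first-order theory: the period of the oscillations does not depend on the size of the disk, and their relative amplitude decreases for large disks. For intermediate sizes we have obtained the representation (18), the bound (3) and the tail (5), but no closed expression for the whole curve. The results are statements about the random matrix model. A quantitative test of (4) would require spectra of a billiard with a movable disk several wavelengths across.
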